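# The largest gluino–squark contribution to CP violation in the kaon system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baek, Jang, Ko and Park showed that gluino loops can saturate both $\epsilon_K$ and ${\rm Re}(\epsilon'/\epsilon_K)$ for particular squark mass patterns. We determine how heavy the superpartners can be if this is to remain possible. For arbitrary chirality-conserving squark mass matrices, and to all orders in mass insertions, we prove a sharp bound on the chirally enhanced isovector gluino box contribution to ${\rm Re}(\epsilon'/\epsilon_K)$. It is about $0.44\,({\rm TeV}/m_0)^2$, where $m_0$ is the mass of the lightest colored superpartner. We also bound the chromomagnetic contribution. We then construct spectra that reach 99% of the box bound while the gluino contribution to $\epsilon_K$ takes any value from zero to the measured one. Their one-loop gluino contributions to $D$ and $B$ mixing and to quark electric dipole moments vanish. Both kaon observables can therefore be saturated up to $m_0\simeq16$ TeV, compared with 3–7 TeV in earlier box scenarios, and no flavor structure lets this amplitude reach further.

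## I. Introduction

CP violation in $K\to\pi\pi$ is described by two measured numbers,
$$|\epsilon_K|=2.23\times10^{-3},\qquad {\rm Re}(\epsilon'/\epsilon_K)=(16.6\pm2.3)\times10^{-4}.$$
Standard model estimates of the second range from about $5\times10^{-4}$ to the lattice value $(21.7\pm8.4)\times10^{-4}$ [2]. A new contribution of order $10^{-3}$ is thus still possible [3,4].

Baek, Jang, Ko and Park [1] found that a single complex mass insertion $(\delta^d_{12})_{LL}$ can generate both observables. They obtained $\epsilon'$ from the chromomagnetic operator at large $\mu\tan\beta$, with superpartners near 500 GeV, and also studied a vertex mixing model. Such masses are now excluded. Later work on heavier spectra has used two other gluino amplitudes.

- **Isospin-violating boxes.** Kagan and Neubert [6] showed that a $\tilde u_R$–$\tilde d_R$ splitting gives a large $\Delta I=3/2$ amplitude. Kitahara, Nierste and Tremper [7] combined this with a zero of the $\Delta S=2$ box [8] and obtained solutions at 3–7 TeV.
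- **$Z$ penguins.** Tanimoto and Yamamoto [10] reached 10 TeV with very large left–right mixing, leaving vacuum stability open. With vacuum stability imposed, Endo *et al.* [11] found a limit of 5.6 TeV.

Each of these analyses selects a family of mass matrices. For anarchic matrices there is a rough estimate of the sensitivity of $\epsilon'$ [16], but $\epsilon_K$ is then the stronger constraint. We know of no earlier bound that holds for all chirality-conserving squark mass matrices. Here we derive the best possible bound for the box amplitude. We also show that meson mixing and electric dipole moments (EDMs) lower it by less than 1%.

Several ingredients are borrowed.

- Loop amplitudes were treated as matrix functions in Ref. [13].
- A phase near $90^\circ$ is known to weaken the $\epsilon_K$ constraint [6].
- One light, maximally mixed $\tilde d_L$–$\tilde s_L$ state, placed on the zero of the $\Delta S=2$ box, was used in Ref. [9] to maximize $K\to\pi\nu\bar\nu$ at 1.5 and 3 TeV. This is the closest earlier work.
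- Cancellations between left–left and left–right $\Delta S=2$ operators appear in Refs. [12].

Section II sets up the effective Hamiltonians. The bounds are proved in Sec. III, and the spectra that reach them are given in Sec. IV. Section V concludes.

## II. Effective Hamiltonians

### A. Squark propagators

We work with one-loop gluino diagrams in the super-CKM basis, with $m_{\tilde g}$, $V_{ud}$ and $V_{us}$ real. The soft masses $M_Q^2$, $M_D^2$, $M_U^2$ are arbitrary positive Hermitian $3\times3$ matrices. The left–right block of the down squarks is flavor diagonal,
$$\Delta={\rm diag}(m_dX_d,\;m_sX_s,\;m_bX_b),\qquad X_q=A_q^*-\mu\tan\beta,$$
and likewise for the up squarks. We keep it to first order. As in Ref. [1], electroweak superpartners and induced $Z$ and $W$ vertices are left out. Matching is done at the scale $m_0$.

At Euclidean loop momentum squared $t$, the squark propagators are
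$$L=L^d=(t+M_Q^2)^{-1},\quad L^u=VLV^\dagger,\quad R^d=(t+M_D^2)^{-1},\quad R^u=(t+M_U^2)^{-1}.$$
A box contains two of them, and its color and Dirac factors do not depend on the squark masses. Every box coefficient therefore has the form
$$[A,B]_{a,b}=\alpha_s^2\int_0^\infty dt\,\frac{t\,(a\,m_{\tilde g}^2+b\,t)}{(t+m_{\tilde g}^2)^2}\,A(t)B(t).\tag{1}$$
The constants $a,b$ are those of the known mass insertion results [6,14], but Eq. (1) is exact in the mass matrices.

For simple poles at $m_1^2=x\,m_{\tilde g}^2$ and $m_2^2=y\,m_{\tilde g}^2$, Eq. (1) equals $\alpha_s^2(aF+bG)/m_{\tilde g}^2$, where
$$F(x,y)=\frac{h(x)-h(y)}{y-x},\quad G(x,y)=\frac{y\,h(y)-x\,h(x)}{y-x},\quad h(x)=\frac{1-x+x\ln x}{(1-x)^2}.\tag{2}$$
In particular $F(1,1)=1/6$ and $G(1,1)=1/3$.

### B. $\Delta S=2$ and $\epsilon_K$

The operators are $Q_1=(\bar d\gamma_\mu P_Ls)^2$, its parity image $\tilde Q_1$, $Q_4=(\bar dP_Ls)(\bar dP_Rs)$, and the color-crossed form $Q_5$ of $Q_4$. Their coefficients are
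$$\begin{aligned}
C_1&=\tfrac1{36}[L_{12},L_{12}]_{-4,11},& \tilde C_1&=\tfrac1{36}[R^d_{12},R^d_{12}]_{-4,11},\\
C_4&=-\tfrac13[L_{12},R^d_{12}]_{7,1},& C_5&=-\tfrac19[L_{12},R^d_{12}]_{1,-5}.
\end{aligned}\tag{3}$$
In units of $m_K^2f_K^2$, the matrix elements of $Q_1$, $Q_4$, $Q_5$ are $\frac23B_1$, $\frac12\chi B_4$, $\frac16\chi B_5$, with $\chi=m_K^2/(m_s+m_d)^2$. The same formulas, with the flavors changed, describe $D$ and $B$ mixing.

We use $M_{12}=\langle K^0|H|\bar K^0\rangle/2m_K$ and $|\epsilon_K|=|{\rm Im}M_{12}|/(\sqrt2\,\Delta M_K)$. The measured $\epsilon_K$ corresponds to $|{\rm Im}M_{12}|=1.1\times10^{-17}$ GeV.

### C. $\Delta S=1$ and ${\rm Re}(\epsilon'/\epsilon_K)$

For $q=u,d$, let $O_1^q=(\bar d\gamma_\mu P_Ls)(\bar q\gamma^\mu P_Rq)$, and let $O_2^q$ be its color-crossed form. The boxes give
$$c_1^q=\tfrac1{18}[L_{12},R^q_{11}]_{1,-5},\qquad c_2^q=\tfrac16[L_{12},R^q_{11}]_{7,1}.\tag{4}$$
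The coefficients $c_i'^q$ of the parity images follow from $(L_{12},R^q_{11})\to(R^d_{12},L^q_{11})$.

The isovector combination of these operators is enhanced both chirally and by the $\Delta I=1/2$ rule. Its contribution to ${\rm Re}(\epsilon'/\epsilon_K)$ is
$$E=\sum_{i=1,2}P_i\;{\rm Im}\big[(c_i^d-c_i^u)-(c_i'^d-c_i'^u)\big]_{\mu=160\ {\rm GeV}},\tag{5}$$
with hadronic weights $P_i$ given below. The other four-quark operators have much smaller weights and are discussed in Sec. III E.

Let $\kappa=\alpha_s(160\,{\rm GeV})/\alpha_s(m_0)$. Running down multiplies the isovector $c_1$ by $\kappa^{-1/7}$ and $c_2+c_1/3$ by $\kappa^{8/7}$ [6]. Hence
$$E=\frac{\alpha_s^2P_2\kappa^{8/7}}{18}\int_0^\infty dt\,\frac{t\,[(21+r)m_{\tilde g}^2+(3-5r)t]}{(t+m_{\tilde g}^2)^2}\,\Phi(t),\tag{6}$$
where
$$r=\frac13-\Big(\frac13-\frac{P_1}{P_2}\Big)\kappa^{-9/7},\qquad
\Phi={\rm Im}L_{12}\,(R^d_{11}-R^u_{11})-{\rm Im}R^d_{12}\,(L_{11}-L^u_{11}).\tag{7}$$

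Up to a conventional sign, the chromomagnetic operator $\bar d\sigma^{\mu\nu}t^aG^a_{\mu\nu}P_Rs$ has the coefficient
$$c_g=\frac{g_s\alpha_s m_{\tilde g}}{24\pi}\int_0^\infty dt\,\frac{t\,(9t+m_{\tilde g}^2)}{(t+m_{\tilde g}^2)^3}\,(L\Delta R^d)_{12}.\tag{8}$$
We have kept the term with a gluino mass flip, which is the one that grows with $X_q$. Expanding Eq. (8) about degenerate masses reproduces the double insertion function $3M_1-M_2/3$ of Ref. [1]. The parity image $c_g'$ contains $(L\Delta R^d)_{21}^*$ instead. With leading-order running, the contribution to ${\rm Re}(\epsilon'/\epsilon_K)$ has magnitude
$$|E_g|=P_g\,\kappa^{-1/6}\,|{\rm Im}(c_g-c_g')|/m_s(m_0).\tag{9}$$

### D. Electric dipole moments

The electric and chromoelectric moments of the $i$th down quark are integrals of ${\rm Im}(L\Delta R^d)_{ii}$ against real kernels. The up quarks are analogous.

### E. Input parameters

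Table 3 of Ref. [4] gives the next-to-leading-order weights of the color-singlet and color-octet left–right operators. In TeV$^2$ they are $(-142.16,-222.69)$ for $q=u$ and $(134.07,\,210.94)$ for $q=d$. Taking half the difference and using $O_2=2O_{\rm octet}+O_1/3$ gives
$$P_1=138\ {\rm TeV}^2,\qquad P_2=480\ {\rm TeV}^2.$$
Thus $0.28<r<1/3$, and the kernel in Eq. (6) is positive. At the scales of interest $r\simeq0.31$.

We also use $P_g=(0.35\pm0.12)$ TeV$^2$ [5], $m_b/m_s=54$, $m_d/m_s=0.05$, $f_K=156$ MeV, and one-loop six-flavor running from $\alpha_s(160\,{\rm GeV})=0.109$.

## III. General mass matrix case

### A. Flavor structure

We set $V_{ub}=0$, so that the first row of $V$ is $(c,s,0)$ with $s=\sin\theta_C$. The effect of $V_{ub}$ is bounded after the proof.

**Lemma 1.** If $L$, $R^d$, $R^u$ are Hermitian with eigenvalues in $[0,1]$, and $s^2\le1/2$, then $|\Phi|\le1/2$.

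*Proof.* Any such matrix $A$ satisfies $A^2\le A$. The diagonal entries of this inequality give
$$\sum_{j\ne i}|A_{ij}|^2\le A_{ii}(1-A_{ii})\le\tfrac14.\tag{10}$$
Write the upper $2\times2$ block of $L$ as $\ell_0+\vec\ell\cdot\vec\sigma$. Its eigenvalues lie in $[0,1]$, so $|\vec\ell|\le1/2$. We have
$${\rm Im}L_{12}=-\ell_y,\qquad L_{11}-L^u_{11}=2s\,(s\,\ell_z-c\,\ell_x).$$
These involve orthogonal components of $\vec\ell$, so the Cauchy–Schwarz inequality gives
$$4\Phi^2\le(R^d_{11}-R^u_{11})^2+4s^2|R^d_{12}|^2.$$
Put $w=\max(R^d_{11},1-R^d_{11})$. The first term is at most $w^2$. By Eq. (10), the second is at most $2w(1-w)$. Therefore $4\Phi^2\le1-(1-w)^2\le1$. ∎

Equality requires $w=1$. It follows that $R^d_{12}=0$, $|\ell_y|=1/2$, and $\{R^d_{11},R^u_{11}\}=\{0,1\}$. Neither right-handed mixing nor mixing with the third generation can raise the maximum.

Restoring $V_{ub}$ turns the first row of $V$ through an angle whose sine is $|V_{ub}|$. This changes $L^u_{11}$ by at most $|V_{ub}|$, and the bound by at most a factor $1+|V_{ub}|\simeq1.004$.

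### B. Loop integrals

**Lemma 2.** For $g\ge1$,
$$I_1=\int_0^\infty\frac{g\,t\,dt}{(t+g)^2(t+1)^2}\le\frac16,\qquad I_2=\int_0^\infty\frac{t^2\,dt}{(t+g)^2(t+1)^2}\le\frac13,$$
$$I_3=\int_0^\infty\frac{t\,(9t+g)\,dt}{(t+g)^3(t+1)^2}\le\frac5{6g}.$$
All three are equalities at $g=1$.

*Proof.* The values at $g=1$ are beta integrals, and $I_2$ clearly decreases with $g$. The measure $d\nu=t\,dt/[(t+g)^2(t+1)^2]$ is invariant under $t\to g/t$. Averaging over this symmetry gives
$$\frac{dI_1}{dg}=\int d\nu\,\frac{t-g}{t+g}=\frac12\int d\nu\Big[\frac{t-g}{t+g}+\frac{1-t}{1+t}\Big]=\int d\nu\,\frac{(1-g)\,t}{(t+g)(t+1)}\le0.$$
This proves the first bound. The third follows from $I_3=5I_1/g+4\,dI_1/dg$. ∎

### C. Bound on the box contribution

Let $m_L$ be the smallest left-handed squark mass and $m_R$ the smallest right-handed one.

**Theorem 1.** For all $M_Q^2$, $M_D^2$, $M_U^2$,
$$|E|\le\frac{\alpha_s^2P_2\kappa^{8/7}}{36\,m_{\tilde g}^2}\Big[(21+r)F(x_L,x_R)+(3-5r)G(x_L,x_R)\Big],\qquad x_{L,R}=\frac{m_{L,R}^2}{m_{\tilde g}^2}.\tag{11}$$
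If $m_{\tilde g},m_L,m_R\ge m_0$, then
$$|E|\le E_*(m_0)\equiv\frac{(3-r)\,\alpha_s^2(m_0)\,\kappa^{8/7}P_2}{24\,m_0^2}.\tag{12}$$
Neither bound can be lowered.

*Proof.* The matrices $(t+m_L^2)L$ and $(t+m_R^2)R^{d,u}$ have eigenvalues in $[0,1]$. Each term of $\Phi$ contains one left and one right propagator, so Lemma 1 gives
$$|\Phi(t)|\le\frac1{2(t+m_L^2)(t+m_R^2)}.\tag{13}$$
Integrating against the positive kernel of Eq. (6) yields Eq. (11).

Next replace $m_L$ and $m_R$ by $m_0$, which can only increase the integral. Apply Lemma 2 with $g=m_{\tilde g}^2/m_0^2$. Since $(21+r)/6+(3-5r)/3=\frac32(3-r)$, we obtain Eq. (12).

For sharpness, give the eigenvector $(i,1,0)/\sqrt2$ of $M_Q^2$ the mass $m_L$, and give $\tilde d_R$ the mass $m_R$. Send all other squark masses to infinity. Equation (13) then becomes an equality for every $t$. Setting $m_{\tilde g}=m_L=m_R=m_0$ gives equality in Eq. (12). ∎

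### D. Bound on the chromomagnetic contribution

**Theorem 2.** If all colored superpartners have mass at least $m_0$, then
$$|E_g|\le\frac{5g_s\alpha_sP_g\,\kappa^{-1/6}}{144\pi\,m_s\,m_{\tilde g}\,m_0^2}\Big[\frac{3\sqrt3}8\big(|\Delta_{11}|+|\Delta_{22}|\big)+\frac14|\Delta_{33}|\Big].\tag{14}$$
If $M_D^2$ is diagonal, the bracket can be replaced by $\frac12(|\Delta_{11}|+|\Delta_{22}|)$.

*Proof.* The flavor factor in ${\rm Im}(c_g-c_g')$ is
$${\rm Im}\sum_k\Delta_{kk}\,(L_{1k}R^d_{k2}+L_{2k}R^d_{k1}).$$
Rescale both propagators by $t+m_0^2$.

For $k=3$, the Cauchy–Schwarz inequality and Eq. (10) bound the parenthesis by $1/4$.

For $k=2$, write $L_{22}=\cos^2\alpha$ and $R^d_{22}=\cos^2\alpha'$, with both angles in $[0,\pi/2]$. Equation (10) bounds the parenthesis by $\cos\alpha\cos\alpha'\sin(\alpha+\alpha')$. This is the product of the sines of the three angles of a triangle, so it is at most $3\sqrt3/8$. The case $k=1$ is the same.

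If $R^d$ is diagonal, only $L_{12}R^d_{22}$ and $L_{21}R^d_{11}$ remain, and each is at most $1/2$ in modulus.

The remaining integral is $m_{\tilde g}I_3/m_0^4$, which is at most $5/(6m_{\tilde g}m_0^2)$ by Lemma 2. ∎

The diagonal case contains the mass insertion scenario of Ref. [1]. The $\Delta_{33}$ term corresponds to their vertex mixing scenario.

### E. Numerical results

At $m_0=16$ TeV we have $\alpha_s=0.0699$, $\kappa=1.559$ and $r=0.307$. Equation (12) becomes
$$E_*=0.44\,({\rm TeV}/m_0)^2.\tag{15}$$
The coefficient varies from 0.45 at 10 TeV to 0.43 at 21 TeV. The box amplitude can equal the measured ${\rm Re}(\epsilon'/\epsilon_K)$ only for $m_0\lesssim16$ TeV. It can reach $10^{-3}$ only for $m_0\lesssim21$ TeV.

For $|X_q|\le X$, Theorem 2 gives $|E_g|\lesssim0.0076\,(X/m_0)\,E_*$. Even $X=50\,m_0$ moves the first limit only to 19 TeV. For the same $X$, the double mass insertion mechanism of Ref. [1] alone requires $m_0\lesssim2.2$ TeV, however large the left-handed mixing is.

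We now estimate the four-quark terms omitted from $E$, neglecting their running above 160 GeV.

- The equal-chirality boxes have coefficients $\frac1{36}[\,\cdot,\cdot\,]_{-20,1}$ and $\frac1{12}[\,\cdot,\cdot\,]_{4,7}$ [6]. In units of $\alpha_s^2/2m_0^2$, Eq. (10) and Lemma 2 bound every singlet box coefficient by $4/27$ and every octet one by $1/2$.
- The gluon penguin is a flavor-universal octet. The functions $P_F(1)=1/8$ and $P_B(1)=1/24$ of Ref. [1] limit it to $7/18$ in the same units.
- The remaining weights of Ref. [4] sum in absolute value to about 15 TeV$^2$ for singlets and 16 TeV$^2$ for octets. The signed octet sum is about $-8$ TeV$^2$.

Adding both chiralities with the worst signs gives about 27 TeV$^2$, against 108 TeV$^2$ for the leading term. These terms can therefore shift the mass limit by at most about 12%. For comparison, the leading-order weights of Ref. [4] would give 14 TeV instead of 16 TeV.

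## IV. Maximal vertex mixing case

Theorem 1 makes no use of meson mixing or EDMs, which usually restrict squark mixing severely. We now show that they leave the bound almost unchanged.

### A. Flavor mixing in the gluino vertices

Define, with all quantities renormalized at $m_0$,
$$N_K=\frac{\alpha_s^2\,m_Kf_K^2B_1}{144\,m_0^2},\qquad \Omega_K=\frac{\chi\,(9B_4-B_5)}{2B_1},$$
and define $\Omega_D$ in the same way. At this scale $\chi\simeq140$ for $K$ and $16$ for $D$. Setting $B_i=1$ gives $\Omega_K\simeq560$ and $\Omega_D\simeq64$. Lattice bag parameters [15], evolved to $m_0$, make both larger.

**Theorem 3.** Assume $\Omega_K,\Omega_D\ge50$ and real left–right blocks. For every real $Y$ with $|Y|\le N_K\sin0.2$, there is a spectrum with no colored superpartner below $m_0$ whose one-loop gluino contributions satisfy:

1. ${\rm Im}M_{12}=Y$ and $|{\rm Re}M_{12}|\le5|Y|$ for the kaon;
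2. the $D$, $B_d$ and $B_s$ mixing amplitudes vanish;
3. $E>0.99\,E_*(m_0)$;
4. all quark electric and chromoelectric dipole moments vanish.

To construct it, take $m_{\tilde g}=m_0$. Give each of $M_Q^2$, $M_D^2$, $M_U^2$ one eigenvalue $m_0^2$ and two eigenvalues $m_H^2\gg m_0^2$. The light eigenvectors are
$$v_Q=\tfrac1{\sqrt2}(e^{i\phi},1,0),\quad v_D=(e^{i\phi}\cos\theta_d,\sin\theta_d,0),\quad v_U=(e^{i\psi}\sin\theta_u,\cos\theta_u,0),\tag{16}$$
with $\phi=\pi/2-0.1$, $\psi=\arg[(Vv_Q)_1(Vv_Q)_2^*]$, and $0\le\theta_{d,u}\le\pi/4$.

Each propagator then has the form
$$\frac{\mathbb 1}{t+m_H^2}+\rho(t)\,vv^\dagger,\qquad \rho=\frac1{t+m_0^2}-\frac1{t+m_H^2}.$$
The unit matrix drops out of $\Phi$ and of all off-diagonal entries. In particular
$$L_{12}=\tfrac12e^{i\phi}\rho,\qquad R^d_{12}=\tau_dL_{12},\qquad R^u_{12}=\tau_uL^u_{12},\tag{17}$$
with real constants $\tau_d=\sin2\theta_d$ and $\tau_u\ge\sin2\theta_u$.

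The next three subsections prove the theorem. We compute in the limit $m_H\to\infty$. For large finite $m_H$ the real coefficients below change continuously. The required roots persist, and the final inequality is strict, so the conclusions still hold.

### B. $\Delta F=2$ amplitudes

Equations (2), (3) and (17) give
$$(C_1,\tilde C_1,C_4,C_5)=\frac{\alpha_s^2e^{2i\phi}}{48\,m_0^2}\,\big(1,\;\tau_d^2,\;-6\tau_d,\;2\tau_d\big).$$
Therefore
$$M_{12}=N_Ke^{2i\phi}z,\qquad z=1-\Omega_K\tau_d+\tau_d^2.\tag{18}$$
As $\tau_d$ runs from $0$ to $3/\Omega_K$, $z$ falls from $1$ to below $-1$. We can thus choose $z=Y/(N_K\sin0.2)$ with $\tau_d\le0.06$. Then ${\rm Im}M_{12}=Y$ and $|{\rm Re}M_{12}|=|Y|\cot0.2\le5|Y|$. This proves (1).

The $D$ amplitude is proportional to $1-\Omega_D\tau_u+\tau_u^2$. This has a root with $0<\tau_u\le2/\Omega_D\le0.04$, and we choose $\theta_u$ accordingly. The $B_d$ and $B_s$ amplitudes vanish because $L_{i3}=R^d_{i3}=0$ for $i=1,2$. This proves (2).

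### C. $\Delta S=1$ amplitude

Inserting Eq. (16) into Eq. (7) gives
$$\Phi=\tfrac12\rho^2\sin\phi\,\big[1-\sin^2\theta_d-\sin^2\theta_u+\tau_d\,s\,c\cos\phi\big].$$
The last term is nonnegative, and $\sin^2\theta_{d,u}\le\tau_{d,u}^2/2$. Hence
$$E/E_*\ge\cos(0.1)\,(1-0.0018-0.0008)>0.992,$$
which proves (3).

The loss is small because right-handed mixing enters meson mixing linearly, with the large factor $\Omega$, but reduces $\epsilon'$ only quadratically.

### D. EDM constraint

For real $\Delta$,
$${\rm Im}(L\Delta R^d)_{ii}=\sum_k\Delta_{kk}\,{\rm Im}(L_{ik}R^d_{ki}).$$
The terms with $k=i$ are real. Those with $\{i,k\}=\{1,2\}$ equal $\tau_d|L_{12}|^2$, which is also real. All others vanish. The same argument applies to the up quarks, by Eq. (17) and $R^u_{13}=R^u_{23}=0$. This proves (4) and completes the proof of Theorem 3. ∎

### E. A single flavor-violating parameter

Theorem 3 balances operators with different hadronic matrix elements. This can be avoided if one keeps only $(M_Q^2)_{12}$, as in Ref. [1], and uses the box zero of Refs. [8,9].

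Take $m_{\tilde g}=3m_0$, $M_D^2=m_0^2\mathbb 1$ and $M_U^2\to\infty$. Keep $M_Q^2$ as above, with finite $m_H$. Every off-diagonal entry of $L$ and $L^u$ is proportional to $\rho$. The $K$ and $D$ boxes are therefore both proportional to
$$d(y)=S(\tfrac19,\tfrac19)-2S(\tfrac19,y)+S(y,y),\qquad S=11G-4F,\quad y=m_H^2/m_{\tilde g}^2.$$
For the kaon, $M_{12}=N_Ke^{2i\phi}\,d(y)/27$. The $B$ boxes and the EDMs vanish as before. Equation (2) gives:

| arguments | $(\frac19,\frac19)$ | $(\frac19,\frac{15}9)$ | $(\frac{15}9,\frac{15}9)$ | $(\frac19,\frac{16}9)$ | $(\frac{16}9,\frac{16}9)$ |
|---|---|---|---|---|---|
| $F$ | 0.94483 | 0.25741 | 0.09743 | 0.24652 | 0.09071 |
| $G$ | 0.71103 | 0.38699 | 0.25321 | 0.37776 | 0.24390 |

Thus $d(15/9)=-0.017$, $d(16/9)=+0.024$ and $d(\infty)=4.04$. At some $m_H^2$ between $15m_0^2$ and $16m_0^2$, every $\Delta F=2$ gluino coefficient vanishes. Raising $m_H$ from there increases ${\rm Im}M_{12}$ continuously from zero to $0.03\,N_K$.

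The amplitude $E$ grows with $m_H$, since $\rho$ does and the kernel is positive. Throughout this range,
$$\frac E{E_*}\ge\cos(0.1)\,\frac{0.687\,(21+r)+0.324\,(3-5r)}{9\cdot\frac32(3-r)}>0.41.\tag{19}$$

### F. Numerical results

With $B_1(m_0)\simeq0.4$, we find $N_K\simeq6\times10^{-16}$ GeV at 16 TeV. The range of $Y$ in Theorem 3 is then about eleven times what is needed to saturate $\epsilon_K$. Saturating it shifts $\Delta M_K$ by only 3%. If the Kobayashi–Maskawa phase accounts for all of $\epsilon_K$, one takes $Y=0$, and the whole gluino mixing amplitude vanishes. In the model of Sec. IV E, at 10.6 TeV, the range is about four times the measured $\epsilon_K$.

The largest values of $m_0$ for a given contribution to ${\rm Re}(\epsilon'/\epsilon_K)$ are as follows.

| | $1.66\times10^{-3}$ | $1.0\times10^{-3}$ |
|---|---|---|
| Upper limit, box (Theorem 1) | 16 TeV | 21 TeV |
| Reached, with mixing and EDM conditions (Theorem 3) | 16 TeV | 21 TeV |
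| Reached, with one flavor-violating parameter (Eq. (19)) | 10.6 TeV | 13.5 TeV |
| Upper limit, box plus dipole, $X=50\,m_0$ | 19 TeV | 24 TeV |

The heavy squarks need not be extremely heavy. For $m_H=10\,m_0$, Eq. (2) shows that $E$ keeps 93% of its limiting value. Large $\tan\beta$ is not required.

These spectra are tuned. At 16 TeV, fixing the gluino part of $\epsilon_K$ to within 10% of the measured value fixes $z\sin2\phi$ to about $2\times10^{-3}$. We make no claim that a model of supersymmetry breaking produces them.

## V. Conclusions

We have extended the saturation result of Ref. [1] from particular mass patterns to arbitrary chirality-conserving squark mass matrices. The exact maximum of the dominant gluino box contribution to ${\rm Re}(\epsilon'/\epsilon_K)$ is Eq. (12), and the chromomagnetic contribution obeys Eq. (14). Prescribing $\epsilon_K$ and removing the gluino contributions to $D$ mixing, $B$ mixing and quark EDMs costs less than 1% of the box maximum.

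Gluino boxes can therefore saturate both kaon observables with every colored superpartner at or above about 16 TeV. This is more than twice the scale of earlier box solutions, and it is the limit for this amplitude. The theorems hold at one loop, within the approximations of Sec. II A. Hadronic inputs, higher orders and the smaller operators affect the mass values at the 10–20% level. Flavor-violating trilinear couplings and electroweak superpartner loops lie outside the bounds.
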